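\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{The plane sections of the Horrocks-Mumford bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

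\begin{abstract}
We determine which vector bundles on $\PP^2$ are restrictions of the
Horrocks-Mumford bundle, refining Boralevi's list of six minimal free
resolutions to a list of the bundles themselves. In particular, a stable
rank 2 bundle with $c_1=-1$, $c_2=4$ and no triple jumping line extends to
$\PP^4$ if and only if it has finitely many jumping lines. Up to
projectivities, this excludes exactly three bundles.
\end{abstract}

\maketitle

\section{Introduction}

The Horrocks-Mumford bundle $F$ \cite{HM} is a stable rank 2 bundle on the
complex projective space $\PP^4$, with $c_1=-1$ and $c_2=4$. It is the
cohomology of a monad
\[
0\to 5\OO(-1)\to 2\Omega^2(2)\to 5\OO\to 0,
\]
whose maps are built from the five pairs of 2-vectors
\begin{equation}\label{ui}
u_i=(e_{i+2}\wedge e_{i+3},\ e_{i+1}\wedge e_{i+4}),\qquad i\in\Z_5 .
\end{equation}
By the uniqueness theorem of Decker and Schreyer \cite{DS}, completed by
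Decker \cite{De}, every stable rank 2 bundle on $\PP^4$ with these Chern
classes is projectively equivalent to $F$.

Barth, Hulek and Moore \cite{BHM} described the jumping lines and the
jumping planes of $F$. Boralevi \cite{Bo} then found the six minimal free
resolutions
\[
0\to\textstyle\bigoplus\OO(-a_i)\to\bigoplus\OO(-b_j)\to F|_\pi\to 0
\]
that occur on planes $\pi\subset\PP^4$, and studied the corresponding
strata $\VV_{(\underline a)(\underline b)}$ of the Grassmannian $\G(2,4)$.
We call $(\underline a)(\underline b)$ the \emph{type} of the bundle.

A type does not determine a bundle, and the aim of this work is to decide
which bundles of each type occur. Call a bundle $E$ on $\PP^2$ a
\emph{plane section} if it is the pull-back of $F$ under a linear
embedding $\PP^2\to\PP^4$. For stable $E$, the uniqueness theorem says that
this is the same as asking that $E$ extend to $\PP^4$, because any extension
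is again stable. We have not found an answer in the literature, even for
the general stable bundle.

Two invariants enter the statement. A bundle of type $(5)(1,1,4)$ is given
by a matrix $(f(x,y),g(x,y),z)$, with $f,g$ coprime quartics. Its
\emph{sextic} is the binary sextic $\Phi(X,Y)$, unique up to a scalar, that
is killed by $f(\partial_X,\partial_Y)$ and $g(\partial_X,\partial_Y)$.

Next, suppose that a section $\sigma$ of $E$ has four distinct,
non-collinear zeros $[v_0],\dots,[v_3]$, and let $\sum\mu_sv_s=0$ be the
linear relation among them. Fix $\Lambda^2E\cong\OO(-1)$ and define the
Jacobians $j_s\neq0$ by
\[
d\sigma(y)\wedge d\sigma(y')=j_s\det(v_s,y,y')\,v_s,\qquad
d\sigma(y)=\tfrac{d}{d\varepsilon}\big|_{0}\,\sigma([v_s+\varepsilon y]).
\]
The \emph{weights} $m_s=\mu_s^4/j_s$ are independent of all choices, up to
a common factor.

\medskip
\noindent\textbf{Main Theorem.} \emph{A rank 2 bundle on $\PP^2$ with
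$c_1=-1$, $c_2=4$ is a plane section if and only if it is projectively
equivalent to one of the following:
\begin{itemize}
\item any bundle of type $(3,3,3)(2,2,2,2,2)$ other than the
Schwarzenberger bundle;
\item any bundle of type $(4)(1,2,2)$ other than the two with matrices
$(x^2,y^2,z^3)$ and $(x^2,y^2,z^3+xyz)$;
\item any bundle of type $(3,4)(1,2,2,3)$;
\item a bundle of type $(5)(1,1,4)$ with sextic
\begin{equation}\label{net}
5t_0X^3Y^3+t_1(X^6-3XY^5)-t_2(3X^5Y+Y^6),\qquad t_0^2+4t_1t_2\neq0;
\end{equation}
\item an unstable bundle whose section has four distinct non-collinear
zeros, with weights that sum to zero and are not proportional to a
permutation of $(1,1,-1,-1)$;
\item the unstable bundle $F|_{\pi_t}$, where
$\pi_t=\PP\la e_1,e_4,e_2+te_3\ra$ and $t\in\C$.
\end{itemize}}
\medskip

For instance, the logarithmic bundle of six lines in general position
extends to $\PP^4$ exactly when the lines are not tangent to a conic. In
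the last section we also exclude components of lower dimension in
$\VV_{(4)(1,2,2)}$, a point left open in \cite{Bo}.

We handle monads as matrices of 2-vectors, as in \cite{DS}. On the plane we
use the monads of Le Potier and Hulek \cite{LP,Hu}, together with the cubic
surface and the Schur quadric that Dolgachev and Kapranov \cite{DK2} attach
to them. The main step is to extend a plane monad first to a degeneration
of \eqref{ui}, where the problem can be solved by explicit formulas, and
then to deform the solution.

\medskip
\noindent\emph{Notation.} $V$ is a complex vector space with basis
$e_0,\dots,e_4$, and $\PP^4=\PP(V)$ is the space of lines in $V$. Wedge
products are usually written by juxtaposition. A line $\ell$ is a
\emph{jumping line of order $k\ge1$} for $E$ if
$E|_\ell=\OO(k)\oplus\OO(-1-k)$. A \emph{jumping plane} is one with
$\hh^0(F|_\pi)\neq0$. The Heisenberg group $H_5$ and its normalizer
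$N=H_5\rtimes SL_2(\Z_5)$ are symmetry groups of $F$ and of its monad
\cite{HM}.

\section{Monads and minimal resolutions}

Let $W=\C^2$. We write an element of $W\otimes\Lambda^2V$ as a pair
$u=(\xi,\eta)$, call $\xi$ and $\eta$ its \emph{entries}, and put
\[
[u,\tilde u]=\xi\tilde\eta-\eta\tilde\xi\in\Lambda^4V .
\]

\begin{defn}
A subspace $U\subset W\otimes\Lambda^2V$ is \emph{isotropic} if $[U,U]=0$.
It is \emph{regular} if, in addition, $\dim U=5$ and the ten entries of a
basis of $U$ form a basis of $\Lambda^2V$.
\end{defn}

Let $\TT=T_{\PP^4}(-1)$, with fibre $V/x$ at $[x]$. The bracket gives
$W\otimes\Lambda^2\TT(-1)\cong2\Omega^2(2)$ a symplectic form with values
in $\OO(-1)$. An isotropic $U$ thus defines a self-dual complex
\begin{equation}\label{monad}
U\otimes\OO(-1)\to W\otimes\Lambda^2\TT(-1)\to U^*\otimes\OO .
\end{equation}
The span $U_{HM}$ of the vectors \eqref{ui} is regular, and gives $F$.

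\begin{prop}\label{regular}
Let $U$ be regular. Then no nonzero element of $U$ has both entries
divisible by the same vector. The complex \eqref{monad} is a monad, and its
cohomology $F_U$ is projectively equivalent to $F$.
\end{prop}

\begin{proof}
Suppose $0\ne(va,vb)\in U$. By regularity $v,a,b$ are independent. For
$(\xi,\eta)\in U$ we have $va\eta=vb\xi$, and wedging with $a$ and with $b$
gives $vab\,\xi=vab\,\eta=0$. So the entries do not span $\Lambda^2V$, a
contradiction. Hence \eqref{monad} is a monad. Its cohomology has the Chern
classes of $F$ and no sections, and the uniqueness theorem applies.
\end{proof}

It is therefore enough to decide when $E\cong F_U|_\pi$ for some regular
$U$.

Let $\pi=\PP(P)$ and $Q=V/P$. Fix volume forms on $P$ and $Q$, and write
$[a,c]$ for the determinant of $a,c\in Q$. The volume form identifies
$\Lambda^2P$ with $P^*$, by $\beta(v)=\beta\wedge v$. After identifying $Q$
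with a complement of $P$, we have
\[
W\otimes\Lambda^2V=(W\otimes\Lambda^2Q)\oplus(P\otimes H)\oplus
(W\otimes\Lambda^2P),\qquad H=W\otimes Q=Q^2 .
\]
The space $H$ carries the nondegenerate symmetric form
$\la(a,c),(a',c')\ra=[a,c']+[a',c]$, and
\begin{equation}\label{bracket}
[vh,v'h']=-\la h,h'\ra\,vv'\qquad(v,v'\in P,\ h,h'\in H).
\end{equation}
Put $K=\ker(U\to W\otimes\Lambda^2Q)$, and let $\alpha:K\to P\otimes H$ be
the projection. We also view $\alpha$ as a bilinear map $K\times P^*\to H$.

\begin{lem}\label{restriction}
For regular $U$ we have $\hh^0(F_U|_\pi(-1))=0$ and
$\hh^0(F_U|_\pi)=\dim K-3\le1$. If $\dim K=3$, then $F_U|_\pi$ is the
cohomology of the self-dual monad defined by $\alpha$:
\begin{equation}\label{planemonad}
K\otimes\OO(-1)\to H\otimes T_\pi(-2)\to K^*\otimes\OO .
\end{equation}
\end{lem}

\begin{proof}
On $\pi$ the middle term of \eqref{monad} is
$(W\otimes\OO(-1))\oplus(H\otimes T_\pi(-2))\oplus(W\otimes\OO)$. The map
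$W\to U^*$ on sections is dual to $U\to W\otimes\Lambda^2Q$, which is
nonzero by regularity. This gives the values of $\hh^0$. If $\dim K=3$,
cancel the isomorphisms $(U/K)\otimes\OO(-1)\to W\otimes\OO(-1)$ and
$W\otimes\OO\to K^\perp\otimes\OO$.
\end{proof}

From now on, bundles on $\PP^2=\PP(P)$ have rank 2, $c_1=-1$ and $c_2=4$.

\begin{thm}[\cite{LP,Hu}; see {\cite[\S1]{DK2}}]\label{hulek}
Let $\dim K=3$, and let $H$ be a 4-dimensional space with a nondegenerate
symmetric form. Through \eqref{planemonad}, stable bundles $E$ correspond
bijectively to the $GL(K)\times O(H)$-orbits of bilinear maps
$\alpha:K\times P^*\to H$ such that $\alpha(\cdot,z)$ is injective for
general $z$, and
\begin{itemize}
\item[(A)] $\la\alpha(k,z),\alpha(k',z')\ra=\la\alpha(k,z'),\alpha(k',z)\ra$
for all $k,k',z,z'$;
\item[(B)] $\alpha(k,\cdot)$ has rank at least 2 for every $k\neq0$.
\end{itemize}
Here $K=\HH^1(E(-2))$, $H=\HH^1(E(-1))$ and $K^*=\HH^1(E)$. The map
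$\alpha$ and its transpose are the multiplications by linear forms.
\end{thm}

In particular, the line $z=0$ has jumping order $\dim\ker\alpha(\cdot,z)$.
By \eqref{bracket}, condition (A) says that $[\alpha(K),\alpha(K)]=0$.

\begin{lem}\label{types}
A stable bundle $E$ has one of the four stable types of the Main Theorem.
It has a jumping line of order 3 if and only if its type is $(5)(1,1,4)$.
It has infinitely many jumping lines if and only if it is projectively
equivalent to one of the three bundles excluded in the first two items.
\end{lem}

\begin{proof}
Suppose $\hh^0(E(1))=0$. Since $\chi(E(1))=0$, the bundle $E$ is 2-regular,
of type $(3,3,3)(2,2,2,2,2)$. Its jumping lines have order 1 and are the
unstable lines of the Steiner bundle $E(2)$. If there are at least seven,
then $E(2)$ is a Schwarzenberger bundle, and they form a smooth conic
\cite{Va,AO}.

Otherwise there is an exact sequence $0\to\OO(-1)\to E\to\II_Z\to0$, where
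$Z$ is a local complete intersection of length 4. A line has order $k\geq1$
exactly when it meets $Z$ in length $k+1$. The type is $(4)(1,2,2)$,
$(3,4)(1,2,2,3)$ or $(5)(1,1,4)$ according as the largest such length is 2,
3 or 4. There are infinitely many jumping lines exactly when $Z$ is not
curvilinear, that is, when its ideal is $(x^2,y^2)$ in suitable
coordinates. The third entry of the matrix is then a cubic not vanishing on
$Z$. Modulo $(x^2,y^2)$, a change of coordinates reduces it to $z^3$ or to
$z^3+xyz$.
\end{proof}

\section{Jumping lines}

We begin with a sufficient condition for extending a stable bundle.

\begin{prop}\label{criterion}
Let $E$ be stable. Choose any isometry $H\cong Q^2$ and write
$\alpha=(\alpha',\alpha'')$, with $\alpha',\alpha'':K\to P\otimes Q$.
Suppose that there are bases $k_j$ of $K$ and $v_j$ of $P$, with dual basis
$z_j$, such that
\begin{enumerate}
\item $\alpha'(k_j)=v_jg_j$, with $g_1,g_2,g_3\in Q$ pairwise independent;
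\item $\alpha(k_l,z_i)\neq0$ whenever $i\in\{1,2\}$ and $l\neq i$.
\end{enumerate}
Then $E$ is a plane section.
\end{prop}

\begin{proof}
Rescale the $k_j$ so that $g_1+g_2+g_3=0$. Let $\LL$ be the vector space of
all second components which, together with $\alpha'$, satisfy (A). Writing
such a component as $k_l\mapsto\sum_iv_id_{il}$, condition (A) reads
\[
[g_j,d_{il}]=0,\qquad[g_j,d_{ll}]+[g_l,d_{jj}]=0
\qquad(\{i,j,l\}=\{1,2,3\}).
\]
The solutions are $d_{il}=c_{il}g_j$ for $i\neq l$, and
\[
d_{11}=\rho g_1+\sigma_1g_2,\quad d_{22}=\rho g_2+\sigma_2g_1,\quad
d_{33}=\rho g_3+\sigma_1g_2+\sigma_2g_1 .
\]
So $\dim\LL=9$. By (2), $\alpha''$ lies in the open set $\LL^\circ$ where
$c_{12}c_{21}c_{13}c_{23}\neq0$.

Let $V=P\oplus Q$. For
$\omega=(\tau_1,\dots,\tau_4,s_1,s_2,t_1,t_2,\rho)\in(\C^*)^4\times\C^5$,
set
\[
y_0=v_3+g_3,\qquad y_i=v_i+s_iy_0+t_ig_i\quad(i=1,2).
\]
Then $y_0,g_1,y_1,y_2,g_2$ is a basis of $V$. For $\varepsilon\in\C$
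consider
\begin{gather*}
w_0=(\varepsilon y_1y_2,\ g_1g_2),\qquad
w_1=(y_1g_1,\ \tau_1y_2y_0),\qquad
w_2=(y_2g_2,\ \tau_2y_1y_0),\\
w_3=(y_0g_1,\ \tau_3y_1g_2),\qquad w_4=(y_0g_2,\ \tau_4y_2g_1).
\end{gather*}
As in \eqref{ui}, the first entries are the sides of a pentagon, each paired
with the only diagonal disjoint from it. So the span of the $w_i$ is
isotropic, and it is regular for $\varepsilon\ne0$. Let
$U_{\varepsilon,\omega}$ be its image under
$(\xi,\eta)\mapsto(\xi,\eta+\rho\xi)$.

For $\varepsilon=0$, the kernel of
$U_{0,\omega}\to W\otimes\Lambda^2Q$ has dimension 3. A basis comes from
$w_1-s_1w_3$, $w_2-s_2w_4$ and $-w_3-w_4$, corrected by multiples of $w_0$.
Identify this basis with $k_1,k_2,k_3$. The projection to $P\otimes H$ then
has first component $\alpha'$. Its second component has the coordinates
$\rho$ and
\begin{gather*}
c_{21}=\tau_1,\quad c_{12}=\tau_2,\quad c_{13}=-\tau_3,\quad
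c_{23}=-\tau_4,\quad\sigma_1=-s_1\tau_3,\quad\sigma_2=-s_2\tau_4,\\
c_{31}=-\tau_1t_2-\tau_3s_1^2,\qquad c_{32}=-\tau_2t_1-\tau_4s_2^2 .
\end{gather*}
These formulas define an isomorphism $(\C^*)^4\times\C^5\to\LL^\circ$. Let
$\omega_0$ be the point mapping to $\alpha''$.

For $(\varepsilon,\omega)$ near $(0,\omega_0)$ the kernel still has
dimension 3, and the chosen basis extends holomorphically. The orbit of
$\alpha'$ under $GL(K)\times GL(P)\times GL(Q)$ is open, since it consists
of the pencils of $3\times3$ matrices whose determinant has three distinct
roots. We can therefore bring the first component back to $\alpha'$ by a
group element that depends holomorphically on $(\varepsilon,\omega)$ and is
the identity for $\varepsilon=0$.

The second component becomes a holomorphic map
$\Psi(\varepsilon,\omega)\in\LL$, and $\Psi(0,\cdot)$ is the isomorphism
above. By the implicit function theorem, $\Psi(\varepsilon,\omega)=\alpha''$
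has a solution with $\varepsilon\neq0$. For this solution
$U=U_{\varepsilon,\omega}$ is regular, and $F_U|_\pi$ is projectively
equivalent to $E$ by Lemma \ref{restriction}.
\end{proof}

To apply the criterion, consider for $h\in H$ the bilinear form
\[
M_h(k,z)=\la\alpha(k,z),h\ra
\]
on $K\times P^*$. The equation $\det M_h=0$ defines the cubic surface of
\cite{DK2}, and $\QQ=\{\la h,h\ra=0\}$ is the Schur quadric. We need two
remarks.
\begin{itemize}
\item[(R1)] If $z$ has order 1 and $\alpha(k,z)=0$ with $k\ne0$, then
$L_z=\alpha(K,z)$ has dimension 2 and $\alpha(k,P^*)=L_z^\perp$. This
follows from (A) and (B).
\item[(R2)] At most one line has order $\geq2$. Otherwise the two kernels
in $K$ would share a nonzero vector, against (B).
\end{itemize}

\begin{lem}\label{reduced}
Let $E$ be stable, with finitely many jumping lines and none of order 3.
Then, for at least one ruling of $\QQ$, the cubic form $\det M$ has three
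distinct zeros on the general line of the ruling.
\end{lem}

\begin{proof}
Let $\Gamma\subset\QQ$ be a line or a smooth conic along which
$\det M|_\QQ$ vanishes to order at least 2. We show that $\Gamma$ is a
line, and that two such lines cannot lie in different rulings. This
suffices: $\det M|_\QQ$ is then nonzero of bidegree $(3,3)$, and its
multiple components are lines of a single ruling.

\emph{Step 1: $M_h$ has rank 2 at the general point of $\Gamma$.}
Otherwise $M_h=\kappa\otimes v$ along $\Gamma\cong\PP^1$, where
$\kappa\in K^*$ and $v\in P$ are vectors of binary forms whose degrees add
up to $\deg\Gamma$. Let $\Gamma^\perp\subset H$ be the orthogonal of the
span of $\Gamma$. It has dimension $3-\deg\Gamma$.

If $v$ is constant (we include here the case $M|_\Gamma=0$), then
$\alpha(K,z)\subset\Gamma^\perp$ for all $z$ vanishing at $v$. This gives a
pencil of jumping lines. Hence $\deg\kappa<\deg\Gamma$.

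If $\Gamma$ is a conic, some $k\neq0$ is killed by all values of $\kappa$,
and $\alpha(k,P^*)\subset\Gamma^\perp$ contradicts (B). If $\Gamma$ is a
line, then $\kappa$ is constant and $K_2=\ker\kappa$ satisfies
$\alpha(K_2,P^*)\subset\Gamma^\perp$. Each $k\in K_2$ is thus killed by a
jumping line, and by finiteness a single $z$ kills $K_2$. The kernel of
$K_2\otimes(P^*/z)\to\Gamma^\perp$ has dimension at least 2, so it contains
a decomposable tensor. This again contradicts (B).

\emph{Step 2: the kernels of $M_h$.} Parametrize $\Gamma$ locally by $h(t)$,
and let $k(t)$ and $z(t)$ span the left and right kernels of $M_h$. The
differential of $\det M$ at $h$ is a nonzero multiple of
$\la\alpha(k,z),\cdot\ra$. It vanishes on $h^\perp$, so
$\alpha(k,z)\in\C h$. We claim that $\alpha(k,z)=0$.

If not, rescale $k$ so that $\alpha(k,z)=h$. Then (A) gives
\begin{equation}\label{pairing}
\la\alpha(k,z'),\alpha(k',z)\ra=M_h(k',z').
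\end{equation}
Both $\alpha(k,P^*)$ and $\alpha(K,z)$ lie in $h^\perp$. Since $M_h$ has
rank 2, both map onto $h^\perp/h$. Differentiating $M_h(k,z')=0$ and using
\eqref{pairing}, we find
\[
\la\alpha(k,z'),\ \alpha(\dot k,z)+\dot h\ra=0\quad\text{for all }z'.
\]
So $\alpha(\dot k,z)\equiv-\dot h$ modulo $h$, and in the same way
$\alpha(k,\dot z)\equiv-\dot h$. But
$\alpha(\dot k,z)+\alpha(k,\dot z)=\dot h$. Hence $3\dot h\in\C h$, which is
absurd.

Thus $z$ is a jumping line. By finiteness it is constant along $\Gamma$.

\emph{Step 3: $\Gamma$ is a line containing $\PP\alpha(K,z)$, and the same
$z$ cannot belong to two such lines.} If $z$ has order 1, then (R1) gives
$h\in L_z\cap L_z^\perp$, so $\Gamma=\PP(L_z)$.

Let $z$ have order 2, with $\alpha(K,z)=\C n$ and
$K_2=\ker\alpha(\cdot,z)$. By (A), $\alpha$ induces a map
$K_2\otimes(P^*/z)\to n^\perp$. By (B) its kernel contains no decomposable
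tensor, so the map is onto and its kernel is spanned by a tensor of rank 2.
Therefore the determinant $\Delta(h)$ of $M_h$ on $K_2\times(P^*/z)$ is a
quadratic form of rank 3 with kernel $\C n$. By (A), $\Delta$ has trace zero
with respect to $\la\,,\ra$. Moreover $\Gamma\subset\PP(n^\perp)$, and
$\Delta$ vanishes on $\Gamma$ because $k\in K_2$.

If $\la n,n\ra\neq0$, then $\Delta$ is a nonzero multiple of $\la\,,\ra$ on
$n^\perp$, and its trace is not zero. So $n$ is isotropic, and $\Gamma$ is
one of the two lines of $\QQ$ through $n$. If $\Delta$ vanished on both,
the trace condition would make it vanish on $n^\perp$, and its rank would be
at most 2.

\emph{Step 4.} Suppose that $\PP(L_1)$ and $\PP(L_2)$ are two such lines in
different rulings, with $L_1\cap L_2=\C h$ and jumping lines $z_1\neq z_2$.
By (R2) we may assume that $z_1$ has order 1, with kernel $\C k_1$. By (R1)
and (B), $\alpha(k_1,z_2)$ is a nonzero vector of $L_1\cap L_2$.

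If $z_2$ has order 2, then $\alpha(K,z_2)=\C h$, so
$\alpha(K,z)\subset L_1$ for all $z\in\la z_1,z_2\ra$. If $z_2$ has order 1,
with kernel $\C k_2$, then $k_1,k_2$ are independent and $\alpha$ maps
$\la k_1,k_2\ra\times\la z_1,z_2\ra$ into $\C h$. In both cases every line
of the pencil $\la z_1,z_2\ra$ jumps, a contradiction.
\end{proof}

\begin{thm}\label{finite}
A stable bundle with finitely many jumping lines, none of order 3, is a
plane section.
\end{thm}

\begin{proof}
Take a general line $\Lambda$ of the ruling given by Lemma \ref{reduced}.
Choose the isometry $H\cong Q^2$ so that $\Lambda=\PP(0\oplus Q)$. The
pencil $(M_h)_{h\in\Lambda}$ is then $\alpha'$. Its determinant has three
simple roots $h_1,h_2,h_3$, so the pencil can be diagonalized. This gives
(1) of Proposition \ref{criterion}, with $k_j$ and $z_j$ spanning the
kernels of $M_{h_j}$.

Suppose that $\alpha(k_l,z_i)=0$ with $l\ne i$, and that $z=z_i$ has order
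1. By (R1), $h_i\in L_z^\perp$ and $h_l\in L_z$. If $\PP(L_z)\not\subset\QQ$,
only finitely many lines of $\QQ$ meet $\PP(L_z)$. If
$\PP(L_z)\subset\QQ$, then $L_z=L_z^\perp$ and $\Lambda=\PP(L_z)$. There
are finitely many $z$, so neither case arises for general $\Lambda$.

Hence $\alpha(k_l,z_i)=0$ forces $z_i$ to have order 2. By (R2) this happens
for at most one index $i$, which we number 3. Then (2) holds as well.
\end{proof}

We now show that the three bundles with infinitely many jumping lines do
not extend.

\begin{prop}\label{schwarz}
The Schwarzenberger bundle is not a plane section.
\end{prop}

\begin{proof}
Let $H=\C\oplus\C^3$ be the complexified quaternions, with the norm form
and the standard basis $1,q_1,q_2,q_3$. Let $K=P^*=\C^3$ and
\[
\alpha(k,z)=\sqrt{-1}\,(k\cdot z)+k\times z .
\]
This map satisfies the conditions of Theorem \ref{hulek}, and its jumping
lines form the conic $z\cdot z=0$. By Lemma \ref{types} it defines the
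Schwarzenberger bundle $E$.

Identify $H=W\otimes Q$ with the $2\times2$ matrices. Up to changing bases
of $W$ and $Q$ there are two such identifications. They differ by the sign
of $k\times z$, and the argument covers both. Everything is
$SL_2$-equivariant, with $W=Q=S_1$ and $K=P=S_2$, where $S_d$ denotes the
binary forms of degree $d$. Consider the maps
\begin{align*}
\phi_1&:W^*\otimes K\to P\otimes Q,&&\text{taking the entries of }\alpha(k),\\
\phi_2&:W\otimes\Lambda^2P\to K^*\otimes Q,&&
\delta\mapsto[\alpha(\cdot),\delta],\\
\phi_3&:P\otimes H\to K^*\otimes\Lambda^2P,&&
\gamma\mapsto[\alpha(\cdot),\gamma].
\end{align*}
The first two have block matrices
$\sqrt{-1}\,I\pm(\sum_l\epsilon_{ijl}q_l)_{ij}$, where $\epsilon_{ijl}$ is
the alternating symbol. The second summand is Hermitian, so $\phi_1$ and
$\phi_2$ are invertible. By \eqref{planemonad},
$\ker\phi_3/\alpha(K)=\HH^0(E(1))=0$. Thus $\phi_3$ is onto, with kernel
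$\alpha(K)$.

Suppose that a regular $U$ induces $\alpha$, and let $f_1,f_2$ be a
unimodular basis of $Q$. Then $U$ is spanned by vectors
\[
\alpha(k)+\beta(k)\quad(k\in K),\qquad
wf_1f_2+\gamma_w+\delta_w\quad(w\in W),
\]
with $\beta(k),\delta_w\in W\otimes\Lambda^2P$ and $\gamma_w\in P\otimes H$.
Isotropy says that $[\alpha(k),\beta(k')]$ is symmetric in $k,k'$, and that
\begin{equation}\label{solve}
\phi_3(\gamma_w)=-[\beta(\cdot),wf_1f_2],\qquad
\phi_2(\delta_w)=-[\beta(\cdot),\gamma_w].
\end{equation}
Through $\phi_2$, the maps $\beta$ satisfying the symmetry condition form
the representation $S^2K^*\otimes Q=S_5\oplus S_3\oplus S_1$. Changing the
complement $Q$ translates $\beta$ by the image of
$\Hom(Q,P)=S_3\oplus S_1$, which is embedded because $\phi_1$ is onto. So
we may assume $\beta\in S_5$.

For arbitrary $\beta\in S_5$, solve \eqref{solve} with an equivariant right
inverse of $\phi_3$. Then $\gamma$ is linear and $\delta$ is quadratic in
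$\beta$. For the $\beta$ coming from $U$ this recovers $U$, because
$\ker\phi_3=\alpha(K)$. The determinant of the ten entries is an
$SL_2$-invariant polynomial in $\beta$.

This polynomial has degree 6. Indeed, replacing $\beta$ by $t\beta$ amounts
to multiplying $P$ by $t$, which contributes $t^{12}$, and dividing the six
entries coming from $K$ by $t$. But the invariants of the binary quintic are
generated in degrees $4,8,12,18$ \cite{GY}. So the determinant vanishes,
and $U$ is not regular.
\end{proof}

\begin{prop}\label{pencil}
A bundle of type $(4)(1,2,2)$ with matrix $(x^2,y^2,\varphi)$ is not a
plane section.
\end{prop}

\begin{proof}
Suppose that the bundle is $F_U|_\pi$ with $U$ regular. Its module
$\HH^1_*$ is $\C[x,y,z]/(x^2,y^2,\varphi)$, with $K$ and $H$ in degrees 1
and 2, and $\alpha$ is the multiplication. By (A),
$\la h,h'\ra=\lambda(hh')$ for a linear form $\lambda$ on the quartics
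modulo $(x^2,y^2)$. Nondegeneracy gives $\lambda(xyz^2)\neq0$. After a
change of coordinates,
\[
\lambda(xyz^2)=1,\qquad\lambda(xz^3)=\lambda(yz^3)=0,\qquad
\lambda(z^4)=-2c .
\]
Let $v_1,v_2,v_3$ be dual to $x,y,z$. Exchanging $x$ and $y$ is a reflection
of $H$. So, for suitable bases of $W$ and $v_4,v_5$ of $Q$, we may assume
\[
xy=(v_4,0),\quad xz=(v_5,0),\quad yz=(0,-v_4),\quad z^2+cxy=(0,v_5).
\]
With $v_{ij}=v_iv_j$, the basis of $K$ corresponding to $x,y,z$ is
\begin{gather*}
k_1=(v_{24}+v_{35}+\beta_1,\ \beta_1'),\qquad
k_2=(v_{14}+\beta_2,\ -v_{34}+\beta_2'),\\
k_3=(v_{15}-cv_{34}+\beta_3,\ -v_{24}+v_{35}+\beta_3'),
\end{gather*}
where $\beta_i,\beta_i'\in\Lambda^2P$. Put $b_{ij}=\beta_i(v_j)$ and
$b'_{ij}=\beta'_i(v_j)$. Adding vectors of $P$ to $v_4$ and $v_5$, we
arrange
\[
b'_{21}=b'_{22}=b_{22}=b_{11}=b_{12}=b_{32}=0 .
\]
The equations $[k_i,k_j]=0$ then become
\[
b_{13}=-b'_{11},\quad b'_{33}=2b'_{11},\quad b'_{23}=b_{23}=0,\quad
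b'_{32}=-cb'_{13},\quad b'_{31}=-b_{33}.
\]
We also have $\sum k_i\wedge v_i=(\sum b_{ii},\sum b'_{ii})\,v_1v_2v_3$.
This vector has zero bracket with $U$, and $U$ maps onto
$W\otimes\Lambda^2Q$. So both traces vanish, whence $b'_{11}=b_{33}=0$. We
are left with
\begin{gather*}
k_1=(v_{24}+v_{35},\ qv_{12}-pv_{13}),\qquad
k_2=(v_{14}+rv_{23},\ -v_{34}),\\
k_3=(v_{15}-cv_{34}+sv_{23},\ -v_{24}+v_{35}+cqv_{13}).
\end{gather*}

Let $u=(\xi,\eta)\in U$, with coordinates $\xi_{ij},\eta_{ij}$. Among the
components of $[k_2,u]=0$, $[k_1,u]=0$ and $[k_3,u]=0$ we find,
respectively,
\begin{gather*}
\eta_{23}+r\eta_{14}+\xi_{12}=0,\quad r\eta_{15}=0,\quad\eta_{25}=0,\quad
\eta_{35}=\xi_{15},\quad\xi_{25}=-r\eta_{45};\\
\eta_{12}=q\xi_{35}+p\xi_{25},\quad\eta_{15}=q\xi_{45},\quad
\eta_{14}=p\xi_{45},\quad\eta_{24}=-\eta_{35};\\
\eta_{23}+s\eta_{15}=\xi_{12}-cq\xi_{25}.
\end{gather*}
Proposition \ref{regular} applied to $k_2$ gives $r\neq0$. Since
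$(\xi_{45},\eta_{45})$ is arbitrary, it follows that $q=0$. Regularity,
applied to $k_1$, then gives $p\neq0$. Now
\begin{gather*}
\xi_{12}=-\tfrac12pr\,\xi_{45},\quad\xi_{25}=-r\eta_{45},\quad
\eta_{12}=-pr\,\eta_{45},\\
\eta_{14}=p\xi_{45},\quad\eta_{24}=-\xi_{15},\quad\eta_{15}=\eta_{25}=0 .
\end{gather*}
For $u,\tilde u\in U$, the coefficient of $v_1v_2v_4v_5$ in $[u,\tilde u]$
is therefore
\[
-\tfrac52\,pr\,(\xi_{45}\tilde\eta_{45}-\eta_{45}\tilde\xi_{45}).
\]
This is not identically zero, contradicting isotropy.
\end{proof}

\begin{cor}
A plane of $\PP^4$ contains infinitely many jumping lines of $F$ if and only
if it is a jumping plane. Six lines of $\PP^2$, no three concurrent, are
exactly the jumping lines of some stable plane section if they are not
tangent to a conic. Their logarithmic bundle extends to $\PP^4$ in this case
and in no other.
\end{cor}

\begin{proof}
In a jumping plane, every line through a zero of the section jumps. For the
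other planes use Lemma \ref{types} and Propositions \ref{schwarz} and
\ref{pencil}. By \cite{DK1}, the logarithmic bundle of the six lines,
twisted by $-2$, has type $(3,3,3)(2,2,2,2,2)$. It is the Schwarzenberger
bundle if the lines are tangent to a conic, and otherwise the six lines are
its only jumping lines. Apply Theorem \ref{finite} and Proposition
\ref{schwarz}.
\end{proof}

One stable type remains.

\begin{prop}\label{triple}
A bundle of type $(5)(1,1,4)$ is a plane section if and only if its sextic
is $GL_2$-equivalent to one of the sextics \eqref{net}.
\end{prop}

\begin{proof}
The jumping lines of order 3 of $F$ are the 25 Horrocks-Mumford lines
\cite{BHM}. They form the $H_5$-orbit of $\PP\la a,b\ra$, where $a=e_1-e_4$
and $b=e_2-e_3$. So we must examine $U_{HM}$ on the planes
\[
P=\la a,\,b,\,t_0n_0+t_1n_1+t_2n_2\ra,\qquad
n_0=e_0,\quad n_1=e_1+e_4,\quad n_2=e_2+e_3 .
\]
In $Q$ we may take $[n_1,n_2]=t_0$, $[n_2,n_0]=t_1$ and $[n_0,n_1]=t_2$.
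The space $K$ contains
\begin{gather*}
-2(u_2+u_3)=(2an_0,\ an_2+bn_1),\qquad 2u_0=(bn_2,\ an_1),\\
2(u_1+u_4)=(an_2-bn_1,\ 2bn_0).
\end{gather*}
The vectors $u_1-u_4$ and $u_2-u_3$ map to $(-t_0/2,t_1)$ and
$(-t_2,-t_0/2)$ in $W\otimes\Lambda^2Q$. Hence $F|_\pi$ is stable exactly
when $t_0^2+4t_1t_2\neq0$.

In that case let $x,y$ be dual to $a,b$, and label the three vectors above
$x^2,xy,y^2$. The third coordinate of $P$ acts as zero, and $\alpha$ is the
multiplication of binary forms, with
\[
x^3=(2n_0,n_2),\quad x^2y=(0,n_1),\quad xy^2=(n_2,0),\quad
y^3=(-n_1,2n_0).
\]
The form on $H$ is $\lambda(hh')$, where $\lambda$ takes on
$x^6,x^5y,\dots,y^6$ the values
\[
-4t_1,\quad2t_2,\quad0,\quad-t_0,\quad0,\quad2t_1,\quad4t_2 .
\]
For a bundle with matrix $(f,g,z)$ we have $\HH^1_*=\C[x,y]/(f,g)$, and
$K^*$ is the piece of degree 4. By Theorem \ref{hulek}, $f$ and $g$ span the
quartics apolar to $\lambda$. So the sextic is $\lambda((Xx+Yy)^6)$, which
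is $-4$ times \eqref{net}. Finally, the sextic determines the pencil
$\la f,g\ra$, and hence the bundle up to projectivities.
\end{proof}

\section{Jumping planes}

Let $U$ be regular and $\dim K=4$. Choose the basis of $W$ so that the
image of $U$ in $W\otimes\Lambda^2Q$ is $\Lambda^2Q\oplus0$. By Lemma
\ref{restriction}, $E=F_U|_\pi$ has a unique section $\sigma$ up to scalars,
and its zero scheme $Z$ has length 4. At the point $[x]$, the section is the
class of $(\ell,0)\otimes x/\ell(x)$, for any $\ell\in\Lambda^2P$ with
$\ell(x)\neq0$.

Fix $v\in P$ and $\ell$ with $\ell(v)=1$. Then $\sigma$ vanishes at $[v]$ if
and only if $K$ contains a vector
\begin{equation}\label{zero}
k=v\wedge(a,c)+(b\ell,0),\qquad a,c\in V,\quad b\in\C^* .
\end{equation}
Let $h\in H$ be the class of $(a,c)$. Modulo $x=v+\varepsilon y$ we have
$k\equiv-\varepsilon\,y\wedge(a,c)+(b\ell,0)$. Thus $d\sigma(y)$ is the
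class of $b^{-1}y\wedge(a,c)\otimes v$, and by \eqref{bracket} the Jacobian
at $v$ is
\begin{equation}\label{jacobian}
j=-\la h,h\ra/b^2 .
\end{equation}

\begin{prop}\label{nonreduced}
If the section of $F|_\pi$ has a multiple zero, then a symmetry of $F$ takes
$\pi$ to one of the planes $\pi_t$.
\end{prop}

\begin{proof}
By \eqref{jacobian}, the vectors $a,c$ in \eqref{zero} are dependent modulo
$P$. So both entries of $k=\sum t_mu_m$ are killed by contraction with some
nonzero $\zeta\in V^*$. In coordinates this says
\[
t_m\zeta_{2n-m}=t_n\zeta_{2m-n}\qquad(m,n\in\Z_5).
\]
If $t_m\zeta_l\neq0$ for some $l\neq m$, repeated use of these equations
shows that no coordinate of $t$ or $\zeta$ vanishes. The ratios
$r_m=t_{m+1}/t_m=\zeta_{m+2}/\zeta_{m+4}$ then satisfy
\[
r_{m+1}r_{m-1}=r_{m+2}r_{m-2},\qquad r_0r_1r_2r_3r_4=1 .
\]
The solutions are the 25 characters of the additive group
$\Z[e^{2\pi i/5}]/(\sqrt5)$. In the remaining case $[k]$ is one of the five
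points $[u_m]$. So there are at most 30 possibilities for $[k]$.

The set of solutions $[k]$ of these equations is $N$-invariant and contains
$[u_0]$. The $N$-orbit of $[u_0]$ has 30 points, namely the eigenlines of
the six subgroups of order 5 of $H_5$ modulo its centre. We may therefore
assume that $k$ is a multiple of $u_0=(e_2e_3,e_1e_4)$.

Some nonzero combination of the entries of $k$ lies in $\Lambda^2P$, so it
is decomposable. Hence $\pi$ contains one of the lines $\PP\la e_2,e_3\ra$
and $\PP\la e_1,e_4\ra$. It meets the other because $k\in K$. A power of the
symmetry $e_i\mapsto e_{2i}$ takes $\pi$ to some $\pi_t$.
\end{proof}

\begin{thm}\label{weights}
Suppose that $E$ has a section with four distinct zeros. Then $E$ is a plane
section if and only if the zeros are not collinear, the weights sum to zero,
and the weights are not proportional to a permutation of $(1,1,-1,-1)$.
\end{thm}

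\begin{proof}
Suppose first that $E=F_U|_\pi$. Let $k_s$ be the vector \eqref{zero} at the
zero $[v_s]$, with data $h_s=(a_s,c_s)$ and $b_s$. The $h_s$ are
non-isotropic by \eqref{jacobian}, and pairwise orthogonal by
\eqref{bracket}. So $k_0,\dots,k_3$ is a basis of $K$. If the $v_s$ lay in a
2-dimensional $L\subset P$, the eight entries would lie in the 7-dimensional
space $L\wedge V$, against regularity.

We may thus assume that $v_1,v_2,v_3$ is a unimodular basis of $P$, with
dual basis $z_s\in\Lambda^2P$, and that $v_0=\sum_{s\ge1}\mu_sv_s$. At least
two of the $\mu_s$ are nonzero, and we may assume $\mu_3\ne0$. Scale the
$k_s$ so that $[a_s,c_s]=1$, and put $B_s=\mu_s^2b_s$. By \eqref{jacobian}
the weights are proportional to
\[
(b_0^2,B_1^2,B_2^2,B_3^2).
\]

\emph{Step 1: a normal form for $K$.} In what follows $s,t\in\{1,2,3\}$, and
we take $\ell=z_s$ in \eqref{zero}. The equation $[k_s,k_t]=0$ says that
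$a_sc_t+a_tc_s=0$ modulo $v_s,v_t$. Wedging with $a_s$ and with $c_s$, we
see that $v_s,a_s,c_s,v_t,a_t,c_t$ span a hyperplane. It does not contain
the third basis vector of $P$. Take the intersection of these three
hyperplanes as the complement $Q$. Then we can choose $a_s,c_s\in Q$, and
\[
k_s=(v_sa_s+b_sz_s,\ v_sc_s),\qquad k_0=(v_0f_1+\beta,\ v_0f_2+\beta').
\]
Here $f_1,f_2$ is a unimodular basis of $Q$, and $\beta,\beta'\in\Lambda^2P$
satisfy $\beta(v_0)=b_0$, $\beta'(v_0)=0$.

Orthogonality to $h_0$ means that $a_s=p_sf_1+q_sf_2$ and
$c_s=r_sf_1-p_sf_2$. The conditions $\la h_s,h_t\ra=2\delta_{st}$ become
$-p_sp_t-\frac12(q_sr_t+q_tr_s)=\delta_{st}$. Equivalently, the vectors
$p,q,r\in\C^3$ satisfy
\begin{equation}\label{frame}
p\cdot p=-1,\qquad q\cdot r=-2,\qquad
p\cdot q=p\cdot r=q\cdot q=r\cdot r=0 .
\end{equation}
Note that $f_1=-p_sa_s-q_sc_s$ and $f_2=-r_sa_s+p_sc_s$. The equation
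$[k_s,k_0]=0$ reads $\beta'(v_s)a_s-\beta(v_s)c_s+b_s\mu_sf_2=0$, that is,
\begin{equation}\label{beta}
\beta(v_s)=b_s\mu_sp_s,\qquad\beta'(v_s)=b_s\mu_sr_s .
\end{equation}
Evaluating at $v_0$, we get
\begin{equation}\label{Bpr}
B\cdot p=b_0,\qquad B\cdot r=0 .
\end{equation}
Hence $B\equiv-b_0p$ modulo $r$, and $B\cdot B=-b_0^2$. So the weights sum
to zero. Conversely, any solution of \eqref{frame} and \eqref{Bpr} defines,
through \eqref{beta}, an isotropic $K$ of this form.

\emph{Step 2: $K$ has a unique completion.} We look for a vector
\[
u=(f_1f_2,0)+\textstyle\sum_{i=0}^3x_ih_i+(\delta,\delta'),\qquad
x_i\in P,\quad\delta,\delta'\in\Lambda^2P,
\]
with $[u,K]=0$. The components in $\Lambda^2P\otimes\Lambda^2Q$ say that
$x_s\in\C v_s$ and $2x_0v_0=\beta'$. The last equation is solvable because
$\beta'(v_0)=0$. Modulo $K$ we may take $x_s=0$ and
$x_0=y=\sum y_sv_s$ with $y_3=0$. Then
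\[
2\mu_3y_1=-b_2\mu_2r_2,\qquad2\mu_3y_2=b_1\mu_1r_1 .
\]
The components of $[u,k_s]=0$ in $\Lambda^3P\otimes Q$ give
\[
\delta(v_s)=b_sy_sp_s,\qquad\delta'(v_s)=b_sy_sr_s .
\]
The corresponding component of $[u,k_0]=0$ asks for $\delta(v_0)=\beta(y)$
and $\delta'(v_0)=\beta'(y)$, and these hold by \eqref{beta}. So $u$ exists
and is unique modulo $K$.

\emph{Step 3: regularity.} Only the first entry of $u$ involves $f_1f_2$.
The other nine entries lie in $P\wedge V$. The quotient of this space by the
six entries of $k_1,k_2,k_3$ is $\Lambda^2P$, with
$v_sf_1\equiv b_sp_sz_s$ and $v_sf_2\equiv b_sr_sz_s$. There the two entries
of $k_0$ and the second entry of $u$ become
\[
2\textstyle\sum b_s\mu_sp_sz_s,\qquad2\sum b_s\mu_sr_sz_s,\qquad
2\sum b_sy_sr_sz_s .
\]
So $K+\C u$ is regular if and only if
$D=\det(\mu_sp_s,\ \mu_sr_s,\ y_sr_s)\neq0$. From \eqref{frame} we have
$p\times r=\pm r$, and therefore
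\[
\pm2D=2\mu_3(\mu_2y_1r_1^2+\mu_1y_2r_2^2)=r_1r_2(B_1r_2-B_2r_1)
=\pm b_0r_1r_2r_3 .
\]
Thus regularity is equivalent to $r_1r_2r_3\neq0$.

Since $B\cdot B\neq0$, the plane $B^\perp$ contains two isotropic lines, and
$r$ spans one of them. One of these lines lies in $\{r_3=0\}$ if and only if
$B_1^2+B_2^2=0$, and then only one does, because $(B_1,B_2)\neq0$. The same
holds for the other coordinates. A nonzero isotropic vector has at most one
zero coordinate. Hence both lines satisfy $r_1r_2r_3=0$ if and only if two
of the sums $B_s^2+B_t^2$ ($s\ne t$) vanish. As the weights sum to zero,
this means that they are proportional to a permutation of $(1,1,-1,-1)$.
Necessity follows.

\emph{Step 4: sufficiency.} Let $E$ satisfy the conditions. Choose $b_i$
with $b_i^2=-2/j_i$ for $i=0,\dots,3$. Then $B\cdot B=-b_0^2$. Take
$p=-B/b_0$, an isotropic $r\in B^\perp$ with $r_1r_2r_3\neq0$, and $q$ as in
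\eqref{frame}. Steps 1--3 produce a regular $U$. By \eqref{zero} and
\eqref{jacobian}, the section of $F_U|_\pi$ has the same zeros and the same
Jacobians as that of $E$. These data determine the bundle: the class of
$0\to\OO\to E\to\II_Z(-1)\to0$ in $\Ext^1(\II_Z(-1),\OO)\cong\C^4$ has the
residues $1/j_i$ as its coordinates \cite{GH}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For stable bundles, combine Lemma \ref{types}, Theorem \ref{finite} and
Propositions \ref{schwarz}, \ref{pencil} and \ref{triple}. By Lemma
\ref{restriction}, an unstable plane section has a unique section up to
scalars, with a zero scheme of length 4. Theorem \ref{weights} applies if
this scheme is reduced, and Proposition \ref{nonreduced} applies if it is
not.
\end{proof}

\section{The subvariety $\VV_{(4)(1,2,2)}$}

Boralevi \cite{Bo} shows that $\VV_{(4)(1,2,2)}$ has a single component of
dimension 5, of degree 5, and that the four more special strata have
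dimension at most 4. The monad shows that there are no other components.

\begin{prop}
The complement of $\VV_{(3,3,3)(2,2,2,2,2)}$ in $\G(2,4)$ is a reduced and
irreducible quintic hypersurface, defined by a $15\times15$ determinant. The
stratum $\VV_{(4)(1,2,2)}$ is dense in it, and so is irreducible.
\end{prop}

\begin{proof}
Let $U=U_{HM}$, and let $\mathcal P$ be the tautological bundle of rank 3 on
$\G(2,4)$. The bracket and the identification $\Lambda^4V=V^*$ give a map of
bundles of rank 15,
\[
\theta:\big((W\otimes\Lambda^2V)/U\big)\otimes\OO\to U^*\otimes\mathcal P^* .
\]
By \eqref{monad}, its kernel at $\pi$ is $\HH^0(F|_\pi(1))$. So
$\det\theta$ is a section of $\OO(5)$ that vanishes exactly outside
$\VV_{(3,3,3)(2,2,2,2,2)}$. It is nonzero, since this stratum is nonempty.

The centre of $H_5$ is its commutator subgroup, and it acts nontrivially on
$\HH^0(\OO(d))$ unless $5\mid d$. Hence every $H_5$-invariant divisor has
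degree divisible by 5. If the divisor of $\theta$ were reducible or
non-reduced, it would therefore consist of five hyperplane sections permuted
transitively by $H_5$. The kernel of this action on $H_5/\text{centre}$
would be a line of $\Z_5^2$ stable under $SL_2(\Z_5)$, which is impossible.
Density follows from the dimensions of the other strata.
\end{proof}

\end{document}
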